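\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Le}{\mathbb{L}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sal}{\mathcal{S}}
\newcommand{\Jd}{\mathcal{J}}
\newcommand{\Vf}{\mathcal{V}}
\newcommand{\Ima}{\mathrm{Im}\,}
\newcommand{\Rea}{\mathrm{Re}\,}
\newcommand{\grad}{\mathrm{grad}\,}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent\emph{Proof: }}
\def\qed{\ifhmode\unskip\nobreak\fi\hskip8pt
\hbox{\vrule width4pt height6pt depth1.5pt}\vspace{2ex}}
\newcommand\blfootnote[1]{\begingroup
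\renewcommand\thefootnote{}\footnote{#1}%
\addtocounter{footnote}{-1}\endgroup}

\begin{document}

\title{Kaehler submanifolds of hyperbolic space\\ with low codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the isometric immersions of a Kaehler manifold $M^{2n}$
into the hyperbolic space $\Hy^{2n+p}$, $p\leq n-1$, with no assumption
on the curvature. Either the submanifold is a piece of the product of a
hyperbolic plane and $n-1$ round two-spheres or, locally along an open
dense subset, it is obtained from an isometric bending of $M^{2n}$ in
$\R^{2n+p-1}$. This removes the curvature hypothesis from a theorem of
Chion and Dajczer (\cite{CD}), and the bound on $p$ is optimal. The
second alternative always reduces to a composition through a horosphere
if $p\leq 3$, and this is false for every larger $p$. The method also
applies to conformal immersions into Euclidean space.
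\end{abstract}
\blfootnote{\textup{2020} \textit{Mathematics Subject Classification}:
53B25, 53C40, 53C42.}

Let $(M^{2n},J)$, $n\geq 2$, be a connected Kaehler manifold. Its
isometric immersions as a hypersurface of a sphere or of a hyperbolic
space were found by Ryan \cite{Ry}. For the sphere $\Sp^{2n+p}$, the
whole range $p\leq n-1$ was settled by Florit-Hui-Zheng \cite{FHZ}: only
products of round two-spheres occur, and then $p=n-1$.

The hyperbolic space $\Hy^{2n+p}$ of curvature $-1$, which we view as a
hyperboloid in the Lorentzian space $\Le^{2n+p+1}$, has many more Kaehler
submanifolds, because its horospheres are copies of $\R^{2n+p-1}$.
Dajczer-Vlachos \cite{DV} proved that for $p=2$ and $n\geq 4$ a Kaehler
submanifold without flat points lies locally in a horosphere.
Chion-Dajczer \cite{CD} extended this to $n=3$, where the following
exception appears.

\begin{example}\label{product}{\em
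Given $c_1<0<c_2,\ldots,c_n$, the product of umbilical surfaces
$$
\Hy^2_{c_1}\times\Sp^2_{c_2}\times\cdots\times\Sp^2_{c_n}\subset
\Le^3\times\R^3\times\cdots\times\R^3=\Le^{3n}
$$
lies in the quadric $\<y,y\>=\kappa$, where $\kappa=1/c_1+\cdots+1/c_n$.
For $\kappa=-1$ it is a Kaehler submanifold of $\Hy^{3n-1}$.
}\end{example}

The main theorem in \cite{CD} says that a Kaehler submanifold of
$\Hy^{2n+p}$, $p\leq n-1$, is part of such a product provided that its
holomorphic sectional curvature is positive on some complex tangent
subspace of complex dimension $p$. The local classification in this
range of codimensions is posed there as an open problem. To our
knowledge, the only later progress is the conformal analogue of that
theorem due to Al\'ias-Chion-Dajczer \cite{ACD}.
\vspace{1ex}

Our purpose is to show that all the remaining submanifolds come from
Euclidean space. By a \emph{light-like cylinder} over a Riemannian
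manifold $M$ we mean an immersion $G$ of $M\times I$, with $I$ an
interval, into a Lorentzian space, whose induced metric is the
degenerate one pulled back from $M$. The generators $s\mapsto G(x,s)$
are light-like curves, not necessarily straight, and every
\emph{section} $x\mapsto G(x,\sigma(x))$ is an isometric immersion of
$M$.

\begin{example}\label{bending}{\em
Let $h\colon M^{2n}\times I\to\R^{2n+p-1}$ be a smooth family of
isometric immersions $h_s=h(\cdot,s)$ of a simply connected Kaehler
manifold, with velocity $\zeta=\partial h/\partial s$. Assume that the
differential of $\zeta$ at any $(x,s)\in M^{2n}\times I$ takes values in
the normal space of $h_s$ at $x$. By Proposition \ref{cylinders} there
is a function $\varphi$ with
\be\label{phi}
d\varphi=\<\zeta,dh\>-\tfrac12\|\zeta\|^2ds,
\ee
and $G=(h,s,\varphi)$ is a light-like cylinder in
$\Le^{2n+p+1}=\R^{2n+p-1}\times\R^2$, where the metric is
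$\|dy\|^2-2\,dy'dy''$. Light-like curves are transversal to the
hyperboloid. Hence, near any point where $\<G,G\>=-1$, the hyperboloid
cuts out a section, that is, an isometric immersion of an open subset of
$M^{2n}$ into $\Hy^{2n+p}$. If $h_s$ does not depend on $s$, this
section is $h_s$ followed by the inclusion of a horosphere.
}\end{example}

Our main result is that there are no other examples.

\begin{theorem}\label{main}
Let $f\colon M^{2n}\to\Hy^{2n+p}$, $1\leq p\leq n-1$, be an isometric
immersion of a connected Kaehler manifold. Then exactly one of the
following holds:
\begin{itemize}
\item[(i)] $p=n-1$ and $f(M)$ is an open subset of a product as in
Example \ref{product} with $\kappa=-1$.
\item[(ii)] Each point of an open dense subset of $M^{2n}$ has a
neighborhood $U$ on which $f$ is given by Example \ref{bending}. In
particular, $U$ admits an isometric immersion into $\R^{2n+p-1}$.
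Moreover, $f|_U$ is the restriction to $U\times\{1\}$ of an isometric
immersion into $\Hy^{2n+p}$ of $U\times(1-\epsilon,1+\epsilon)$ with the
metric $r^{-2}(\<\,,\,\>+dr^2)$.
\end{itemize}
\end{theorem}

Thus the intrinsic side of the problem is the same as in Euclidean space.

\begin{corollary}\label{intrinsic}
Let $M^{2n}$ be a Kaehler manifold with no open subset isometric to an
open subset of a product as in Example \ref{product}, and let
$1\leq p\leq n-1$. Then $M^{2n}$ admits local isometric immersions into
$\Hy^{2n+p}$ along an open dense subset if and only if it admits local
isometric immersions into $\R^{2n+p-1}$ along an open dense subset.
\end{corollary}

Both statements fail for $p=n$. To see this, we recall Corollary $15.6$
in \cite{DT}.
\vspace{1ex}

\noindent $(*)$ \emph{Each tangent space of a Kaehler submanifold
$M^{2n}$ of $\R^{2n+c}$, $c\leq n-1$, contains a complex subspace of
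complex dimension at least $n-c$ on which the holomorphic sectional
curvature is nonpositive.}
\vspace{1ex}

\noindent The product of $n$ unit two-spheres lies in a geodesic sphere
of $\Hy^{3n}$, and by $(*)$ no open piece of it fits in $\R^{3n-1}$.
Remark \ref{dense} shows that the restriction to an open dense subset
cannot be dropped from part $(ii)$ either. We do not know whether it can
be dropped from Corollary \ref{intrinsic}. We also point out that
Theorem \ref{main} is a reduction to the Euclidean case: we do not
classify the Kaehler submanifolds of Euclidean space or their bendings.
\vspace{1ex}

The next result contains the main theorem in \cite{CD}, which is the
inequality $m\leq p-1$ for the holomorphic sectional curvature, and goes
one dimension further.

\begin{theorem}\label{curvature}
Let $f$ be as in part $(ii)$ of Theorem \ref{main}. Let
$V^{2m}\subset T_{x_0}M$ be a complex subspace such that every
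$0\neq S\in V^{2m}$ satisfies $K(S,JS)>0$ or $Ric\,(S)>0$. Then
$m\leq p-1$, and if $m=p-1$ then $f$ maps a neighborhood of $x_0$ into a
horosphere. The last conclusion may fail if $m=p-2$.
\end{theorem}

We say that $f$ is a \emph{composition} on an open subset $U$ if
$f|_U=F\circ j\circ h$, where $h\colon U\to\R^d$ is an isometric
immersion, $j\colon\R^d\to\Hy^{d+1}$ is a horosphere, and $F$ is an
isometric immersion into $\Hy^{2n+p}$ of an open subset of $\Hy^{d+1}$
that contains $j(h(U))$. Dajczer-Tojeiro \cite{DT2} showed that flat
submanifolds of low codimension are locally compositions along an open
dense subset. It is natural to expect the same in part $(ii)$ of
Theorem \ref{main}. This turns out to be true precisely up to
codimension three.

\begin{theorem}\label{composition}
If $p\leq 3$, any $f$ as in part $(ii)$ of Theorem \ref{main} is locally
a composition along an open dense subset. For every $4\leq p\leq n-1$
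there is a complete Kaehler submanifold $M^{2n}$ of $\Hy^{2n+p}$ as in
part $(ii)$ that is not a composition on any open subset.
\end{theorem}

Finally, let $f\colon M^{2n}\to\R^{2n+p}$ be a conformal immersion with
conformal factor $\lambda$. Then $g=\lambda^{-1}(f,1,\|f\|^2/2)$ is an
isometric immersion into the light cone of $\Le^{2n+p+2}$, called the
light-cone representative of $f$. The following result needs neither the
assumption $p\leq 2$ made by de Carvalho-Chion-Dajczer \cite{CCD} nor
the curvature assumption made in \cite{ACD}.

\begin{theorem}\label{conformal}
Let $f\colon M^{2n}\to\R^{2n+p}$, $1\leq p\leq n-2$, be a conformal
immersion of a connected Kaehler manifold. Then either $p=n-2$ and
$g(M)$ is an open subset of a product as in Example \ref{product} with
$\kappa=0$, or each point of an open dense subset has a neighborhood $U$
on which $g$ is a section of a light-like cylinder. In the latter case,
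$U$ admits an isometric immersion into $\R^{2n+p}$.
\end{theorem}

The proof of Theorem \ref{main} has two parts. The first one is
pointwise and builds on the flat bilinear form studied in \cite{CD}. It
shows that, outside case $(i)$, there is at every point a light-like
normal vector $v$ with vanishing shape operator. The second part is the
main one. It shows that the submanifold can be made to flow
isometrically with velocity $v$. Although $v$ depends on the second
derivatives of the immersion, the Kaehler condition allows us to solve
this equation by means of an ordinary differential equation.

\section{Two algebraic results}

\subsection{A flat Hermitian form}

Let $V$ be a complex vector space of dimension $n$ with a positive
definite Hermitian product $(\,,\,)$, linear in the first entry. The
inner product of $\Le^q$ is extended to $\Le^q\otimes\C$ as a complex
bilinear form. Let $H\colon V\times V\to\Le^q\otimes\C$ be linear in the
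first entry and satisfy $H(Y,X)=\overline{H(X,Y)}$. We assume that $H$
is \emph{flat}, that is,
\be\label{flat}
\<H(X,Y),H(Z,W)\>=\<H(X,W),H(Z,Y)\>,
\ee
and that there is a time-like or light-like vector $w\in\Le^q$ such that
\be\label{w}
\<H(X,Y),w\>=-(X,Y).
\ee
We write $H_Y=H(\cdot,Y)$, and denote by $\Sal\subset\Le^q$ the span of
the real and imaginary parts of the values of $H$.

The two alternatives below appear in Propositions $15$ and $12$ of
\cite{CD}, the first one under an additional hypothesis on the
restrictions of the form to subspaces. The proof given here shows that
no such hypothesis is needed.

\begin{proposition}\label{algebra}
Assume that $2\leq q\leq n$.
\begin{itemize}
\item[(i)] If some $H_Y$ is injective, then $q=n$ and there are a
unitary basis $X_1,\ldots,X_n$ of $V$ and an orthogonal basis
$\xi_1,\ldots,\xi_n$ of $\Le^n$ such that $H(X_i,X_j)=\delta_{ij}\xi_i$.
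\item[(ii)] Otherwise, there is a light-like vector
$v\in\Sal\cap\Sal^\perp$ with $\<v,w\>=-1$ such that
$$
D=\{A\in V\colon H(A,X)=(A,X)v\;\mbox{ for all }\;X\in V\}
$$
satisfies $\dim_\C D\geq n-\dim\Sal+1\geq n-q+2$.
\end{itemize}
\end{proposition}

\proof $(i)$ If $H_{Y_0}$ is injective, then $q=n$ and $H_{Y_0}$ is an
isomorphism. Set $T_Y=H_{Y_0}^{-1}H_Y$ and consider the nondegenerate
symmetric form $b(X,Z)=\<H_{Y_0}X,H_{Y_0}Z\>$. Then \eqref{flat} reads
$$
b(T_YX,T_WZ)=b(T_WX,T_YZ).
$$
Taking $W=Y_0$ shows that each $T_Y$ is symmetric for $b$, and then the
same identity shows that these operators commute.

Let $X_1$ be a common unit eigenvector. The values of $H(X_1,\cdot)$ lie
in a complex line, which contains the real vector $\xi_1=H(X_1,X_1)$.
Hence \eqref{w} gives $H(X_1,Y)=(X_1,Y)\xi_1$ for all $Y$. If
$(X,X_1)=0$, then
$$
\<H(X,Y),\xi_1\>=\<H(X,X_1),H(X_1,Y)\>=0.
$$
Thus each $H_Y$ maps $X_1^\perp$ into the hyperplane $\xi_1^\perp$, and
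$H_{Y_0}$ maps it onto that hyperplane. Therefore $X_1^\perp$ is
invariant under every $T_Y$. Since this holds for any common
eigenvector, there is a unitary basis of common eigenvectors $X_i$. The
vectors $\xi_i=H(X_i,X_i)$ are orthogonal by the above, and they span
$\Le^n$ because $H_{Y_0}$ is onto.
\vspace{1ex}

\noindent $(ii)$ Call $Y$ regular if $H_Y$ has maximal rank. The regular
vectors form an open dense subset of $V$. Let $Y$ be regular and let
$A\in\ker H_Y$ have unit length. Then
\be\label{moore}
H(A,X)\in\Ima H_Y\cap(\Ima H_Y)^\perp\;\;\mbox{for all}\;X\in V.
\ee
This is a lemma of Moore \cite{Mo}. Indeed, the orthogonality follows
from \eqref{flat}. Moreover, $tH(A,X)=H_{Y+tX}A$ for real $t$, and
$\Ima H_{Y+tX}$ tends to $\Ima H_Y$ as $t\to 0$ since the rank is
maximal.

By \eqref{w} and \eqref{moore}, the real vector $v_A=H(A,A)$ is
light-like, satisfies $\<v_A,w\>=-1$ and is orthogonal to every
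$H(A,X)$. The inner product on $v_A^\perp\subset\Le^q$ is positive
semidefinite with kernel $\R v_A$. Hence
\be\label{positive}
\<H(X,X),v_A\>=\<\overline{H(A,X)},H(A,X)\>\geq 0,
\ee
with equality only if $H(A,X)\in\C v_A$.

Now let $Y'$ be any regular vector and let $A'\in\ker H_{Y'}$ have unit
length. Taking $X=A'$ in \eqref{positive} gives
$\<v_{A'},v_A\>\geq 0$. But $v_A$ and $v_{A'}$ lie in the same half of
the light cone, since both have inner product $-1$ with $w$. Thus they
are proportional, and therefore equal. Call this common vector $v$. By
\eqref{moore} it is orthogonal to $\Ima H_Y$ for every regular $Y$, and
by density $v\in\Sal\cap\Sal^\perp$. In particular
$\dim\Sal\leq q-1$. Then equality holds in \eqref{positive}, and
\eqref{w} yields $H(A,X)=(A,X)v$.

We have shown that $\ker H_Y\subset D$ for every regular $Y$. Choose a
regular $Y$ that is not orthogonal to $D$. Then $\ker H_Y\neq D$, and
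hence $\dim_\C D\geq\dim_\C\ker H_Y+1\geq n-\dim\Sal+1$.\qed

\subsection{A family of ideals}

The ring of polynomials with smooth coefficients is not Noetherian. The
following substitute is a version of the usual Gr\"obner basis argument.

\begin{lemma}\label{noether}
Let $B\subset\R^k$ be open and nonempty. Suppose that to each nonempty
open subset $B'\subset B$ there corresponds an ideal $\Jd(B')$ of
$C^\infty(B')[y_1,\ldots,y_d]$, and that restriction maps $\Jd(B')$ into
$\Jd(B'')$ whenever $B''\subset B'$. Then some $\Jd(B')$ is finitely
generated.
\end{lemma}

\proof Order the monomials in $y$ by degree and then lexicographically,
and call a polynomial monic if its leading coefficient is the constant
$1$. Let $L(B')\subset\R[y_1,\ldots,y_d]$ be the ideal generated by the
leading monomials of the monic elements of $\Jd(B')$. Then
$L(B')\subset L(B'')$ if $B''\subset B'$. By the Hilbert basis theorem
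we can choose $B'$ such that equality holds for all $B''\subset B'$, as
well as monic elements $\Psi_1,\ldots,\Psi_c$ of $\Jd(B')$ whose leading
monomials generate $L(B')$.

Division by monic polynomials is possible over any commutative ring.
Hence any element of $\Jd(B')$ is a combination of the $\Psi_a$ plus a
remainder $\Psi\in\Jd(B')$ none of whose monomials belongs to $L(B')$.
If $\Psi\neq 0$, its leading coefficient is invertible on some nonempty
open subset $B''$. Then its leading monomial belongs to $L(B'')=L(B')$,
which is a contradiction.\qed

\section{The structure of the immersions}

In this section $g\colon M^{2n}\to\Le^{2n+q}$, $2\leq q\leq n$, is an
isometric immersion of a connected Kaehler manifold such that
$\<g,g\>=\kappa\in\{-1,0\}$. Its normal spaces are Lorentzian and
contain the position vector, and its second fundamental form satisfies
\be\label{position}
\<\a(X,Y),g\>=-\<X,Y\>.
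\ee
All tensors are extended to be complex multilinear. We write $T^{1,0}$
for the bundle of vectors with $JX=iX$, endowed with the Hermitian
product $\<X,\bar Y\>$. The Kaehler condition implies that the
connection $\nabla$ preserves $T^{1,0}$ and that $R(X,Y)=0$ for
$X,Y\in T^{1,0}$. Hence the Gauss equation gives
\be\label{gauss}
\<\a(X,Z),\a(Y,W)\>=\<\a(X,W),\a(Y,Z)\>
\ee
for $X,Y\in T^{1,0}$ and arbitrary $Z,W$. Thus
Proposition \ref{algebra} applies at each point to $H(X,Y)=\a(X,\bar Y)$
with $w=g$.

\subsection{The second fundamental form}

\begin{proposition}\label{dichotomy}
Exactly one of the following holds:
\begin{itemize}
\item[(A)] $q=n$ and $g(M)$ is an open subset of a product as in
Example \ref{product}.
\item[(B)] At every point there is a light-like normal vector $v$ with
$\<v,g\>=-1$ and $\<\a,v\>=0$.
\end{itemize}
In case {\em (B)} the vector $v$ is unique, and it is the one given by
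part $(ii)$ of Proposition \ref{algebra}.
\end{proposition}

\proof Suppose that part $(ii)$ of Proposition \ref{algebra} holds at a
point. Given $X\in T^{1,0}$, there is a unit vector $S\in D$ with
$\<X,\bar S\>=0$ because $\dim_\C D\geq 2$. Then \eqref{gauss} gives
$$
\<\a(X,Y),v\>=\<\a(X,Y),\a(S,\bar S)\>=\<\a(X,\bar S),\a(S,Y)\>=0
$$
for any $Y$. By conjugation, $\<\a,v\>=0$. Any other light-like normal
vector with this property is orthogonal to $v=\a(S,\bar S)$, and hence
is a multiple of $v$.

Suppose that part $(i)$ holds at a point. Let $E_i$ be the real plane
that corresponds to $X_i$, let $\pi_i$ be the orthogonal projection onto
it, and set $c_i=\<\xi_i,\xi_i\>\neq 0$. For $j\neq i$ and any $Y$ we
have
$$
\<\a(X_j,Y),\xi_i\>=\<\a(X_j,\bar X_i),\a(X_i,Y)\>=0.
$$
Thus the shape operator $A_{\xi_i}$ vanishes on $E_i^\perp$. From
\eqref{position} we obtain $g=-\sum_i\xi_i/c_i$ and $A_g=-I$. Therefore
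$A_{\xi_i}=c_i\pi_i$, that is,
\be\label{diagonal}
\a(X,Y)=\sum_i\<\pi_iX,Y\>\xi_i.
\ee
In particular, the values of $\a$ span the normal space. Hence (A) and
(B) exclude each other.

The points where part $(i)$ holds form an open set. Assume that it is
nonempty and let $M_0$ be a connected component. Locally on $M_0$ the
$E_i$ and the $\xi_i$ are smooth, since the $E_i$ are the eigenspaces of
$A_\xi$ for a normal field $\xi$ such that the numbers $\<\xi,\xi_i\>$
are distinct. For $Y,Y'\in\Gamma(E_i)$ and $Z\in\Gamma(E_j)$, $j\neq i$,
we obtain from \eqref{diagonal} that
\be\label{nablaalpha}
(\nabla^\perp_X\a)(Y,Y')=\<Y,Y'\>\nabla^\perp_X\xi_i,\quad
(\nabla^\perp_X\a)(Y,Z)=\<\nabla_XY,Z\>(\xi_i-\xi_j).
\ee
The tensor $\nabla^\perp\a$ is symmetric by the Codazzi equation. Using
an orthonormal basis of $E_i$, it follows that
$\nabla^\perp_X\xi_i=0$ for $X\in E_i$. If $X\in E_j$, $j\neq i$, then
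$\nabla^\perp_X\xi_i$ is a multiple of $\xi_i-\xi_j$ and satisfies
$\<\nabla^\perp_X\xi_i,\xi_j\>=-\<\xi_i,\nabla^\perp_X\xi_j\>=0$, so it
also vanishes. Finally, on vectors of three different planes
$E_i,E_j,E_l$, the value of $\nabla^\perp\a$ is a multiple of both
$\xi_i-\xi_j$ and $\xi_l-\xi_j$. Thus $\nabla^\perp\a=0$, and
\eqref{nablaalpha} shows that the $E_i$ and the $\xi_i$ are parallel.

It follows that the numbers $c_i$ and the mutually orthogonal subspaces
$g_*E_i\oplus\R\xi_i$ of $\Le^{3n}$ are constant along $M_0$. Exactly
one of the $c_i$ is negative. The component of $g$ in the $i$-th
subspace is $-\xi_i/c_i$, which has squared length $1/c_i$. Hence
$g(M_0)$ is an open subset of a product as in Example \ref{product}.
Since the $c_i$ are constant, passing to a limit of adapted orthonormal
frames shows that \eqref{diagonal} holds, for an orthogonal basis
$\xi_1,\ldots,\xi_n$, also at any point of the closure of $M_0$. Thus
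$M_0$ is closed, and $M_0=M$.\qed

For the rest of this section we assume that (B) holds. Let $P$ be the
orthogonal complement of $g$ and $v$ in the normal space. It is positive
definite and has dimension $q-2$. By \eqref{position} we have
\be\label{split}
\a(X,Y)=\a_P(X,Y)+\<X,Y\>v.
\ee
Since $\Sal\cap\Sal^\perp=\R v$, the field $v$ is smooth on any open set
where $\dim\Sal$ is constant. There $dv$ takes values in $P$, as one
sees by differentiating $\<v,v\>=0$, $\<v,g\>=-1$ and $\<v,dg\>=0$. We
call a point \emph{regular} if $\dim\Sal$, $\dim D$ and the rank $k$ of
$dv$ are constant near it. The regular points form an open dense subset,
and $k\leq q-2$.

\subsection{Light-like cylinders}

The next result is valid over any Riemannian manifold.

\begin{proposition}\label{cylinders}
\begin{itemize}
\item[(i)] If $G$ is a light-like cylinder, then $\partial G/\partial s$
is a light-like normal field with vanishing shape operator along any
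section.
\item[(ii)] The map $G$ in Example \ref{bending} is well defined and is
a light-like cylinder. Locally, and up to a change of parameter along
the generators, any light-like cylinder in $\Le^{d+2}$ has this form for
a family $h_s$ of isometric immersions into $\R^d$.
\item[(iii)] An isometric immersion of $M$ into hyperbolic space is
locally a section of a light-like cylinder if and only if it extends
locally from $M\times\{1\}$ to an isometric immersion of the metric
$r^{-2}(\<\,,\,\>+dr^2)$ into the same hyperbolic space.
\end{itemize}
\end{proposition}

\proof A change of parameter $(x,s)\mapsto(x,\sigma(x,s))$ preserves the
degenerate metric. Thus in $(i)$ we may assume that the section is
$s=0$. For coordinate fields $X,Y$ on $M$ we have $\<G_s,G_Y\>=0$, and
hence $\<G_{sX},G_Y\>=-\<G_s,G_{XY}\>$. The right side is symmetric in
$X,Y$. The left side is skew-symmetric because $\<G_X,G_Y\>$ does not
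depend on $s$. Therefore both vanish.

For $(ii)$, write $dh=d_Mh+\zeta\,ds$ and let $\omega$ be the right side
of \eqref{phi}. The metric induced by $(h,s,\varphi)$ is
$$
\|d_Mh\|^2+2\,ds\,(\omega-d\varphi).
$$
Hence this map is a light-like cylinder if and only if every $h_s$ is
isometric and $d\varphi=\omega$. Moreover,
$$
d\omega(X,Y)=\<\zeta_*X,h_*Y\>-\<\zeta_*Y,h_*X\>,\quad
d\omega(\partial_s,X)=\<\zeta_*\partial_s,h_*X\>
$$
for $X,Y\in TM$. When every $h_s$ is isometric, the form
$\<\zeta_*X,h_*Y\>$ is skew-symmetric. Then $\omega$ is closed if and
only if $d\zeta$ takes values normal to $h_s$. To put a given cylinder
in the form $(h,s,\varphi)$ near a point, choose the splitting
$\Le^{d+2}=\R^d\times\R^2$ such that $dy'(G_s)\neq 0$, and take
$y'\circ G$ as the parameter.

For $(iii)$, near a section that lies in the hyperboloid we have
$\<G,G_s\>\neq 0$. Thus we may take $r=\sqrt{-\<G,G\>}$ as the parameter
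and write $G=rF$, where $F$ takes values in the hyperboloid. Both
implications follow from $\<dG,dG\>=r^2\<dF,dF\>-dr^2$.\qed

\subsection{The extension}

Fix a regular point $x_0$ at which $k\geq 1$. On a small neighborhood
$U$ of $x_0$ we can write $v=\nu\circ\tau_0$, where $\tau_0$ is a
submersion of $U$ onto an open set $B\subset\R^k$ and
$\nu\colon B\to\Le^{2n+q}$ is an immersion into the light cone. We
denote the partial derivatives of $\nu$ by $\nu_i,\nu_{ij},\nu_{ijl}$
and sum over repeated indices. The vectors $\nu_i(\tau_0)$ lie in $P$,
so the matrix $\gamma_{ij}=\<\nu_i,\nu_j\>$ is positive definite.
Moreover,
\be\label{nu}
\<\nu,\nu\>=0,\quad\<\nu,\nu_i\>=0,\quad\<\nu,\nu_{ij}\>=-\gamma_{ij}.
\ee
Define functions of $(u,y)\in B\times\Le^{2n+q}$ by
$$
\Phi_0=\<y,\nu\>+1,\quad\Phi_i=\<y,\nu_i\>,\quad
\Phi_{ij}=\<y,\nu_{ij}\>,\quad C_{ijl}=\<y,\nu_{ijl}\>.
$$
We write $\Phi$ for the collection $(\Phi_0,\Phi_i,\Phi_{ij})$. Then
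$\Phi(\tau_0,g)=0$. Indeed, this is clear for $\Phi_0$ and $\Phi_i$, and
differentiating $\Phi_i(\tau_0,g)=0$ gives $\Phi_{ij}\,d\tau_0^j=0$
because $\nu_i$ is normal. On the other hand, if any map $(\tau,G)$
satisfies $\Phi(\tau,G)=0$, then differentiation gives
\be\label{contact}
\<dG,\nu\>=0,\quad\<dG,\nu_i\>=0,\quad
\<dG,\nu_{ij}\>=-C_{ijl}\,d\tau^l.
\ee

We will use formal power series in a real variable $s$ whose
coefficients are smooth on $U$. Conjugation, $d$ and $\nabla$ act on the
coefficients, and substitution into a smooth function is defined by
Taylor expansion at the constant term. A scalar series is invertible if
its constant term is nowhere zero.

Let $G$ and $\tau$ be series with values in $\Le^{2n+q}$ and $\R^k$ and
with constant terms $g$ and $\tau_0$. Let $S_1,S_2$ be series of
sections of $T^{1,0}$ whose constant terms are pointwise independent
sections of $D$. Set $\hat v=\nu(\tau)$ and, for $X,Y\in T^{1,0}$,
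$$
\Omega(X,\bar Y)=\nabla dG(X,\bar Y)-\<X,\bar Y\>\hat v,
$$
where $\nabla dG$ is the Hessian for the fixed metric of $M^{2n}$. The
constant term of $\Omega(X,\bar Y)$ is $\a_P(X,\bar Y)$. We also set
$$
Z=-\frac{\nabla_{\bar S_1}S_1}{\<S_1,\bar S_1\>},\quad
e=\tfrac12\,d\tau(Z+\bar Z),\quad
T_a=\nabla_{\bar Z}S_a+\<S_a,\bar Z\>Z,\;\;a=1,2.
$$
Below, $\nu$, $\gamma$ and $C$ are evaluated at $(\tau,G)$.

\begin{lemma}\label{identities}
Let $N\geq 1$ and let $\equiv$ denote congruence modulo $s^N$. Assume
that
\be\label{hyp}
\Phi(\tau,G)\equiv 0\;\;\mbox{and}\;\;\Omega(S_a,\bar Y)\equiv 0
\;\;\mbox{for all}\;\;Y\in T^{1,0},\;a=1,2.
\ee
Then the following hold for any $Y\in T^{1,0}$ and any tangent vectors
$X,X'$:
\begin{itemize}
\item[(i)] $d\hat v(\bar Y)\equiv\Omega(Z,\bar Y)$ and
$d\tau(Z)\equiv d\tau(\bar Z)\equiv e$.
\item[(ii)] $\nabla d\hat v(S_a,\bar Y)+\Omega(T_a,\bar Y)\equiv
\<S_a,\bar Y\>e^i\nu_i$.
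\item[(iii)] $\<\nabla dG(X,X'),\nu_i\>\equiv
C_{ijl}\,d\tau^j(X)\,d\tau^l(X')$ and $C_{ijl}e^l\equiv\gamma_{ij}$.
\end{itemize}
\end{lemma}

Notice that \eqref{hyp} always holds for $N=1$, in which case the lemma
is a statement about $g$ and $v$. A relation similar to the first one in
$(i)$ is used in \cite{CCD} for conformal immersions of codimension two.
\vspace{1ex}

\proof Let $X,Y,W\in T^{1,0}$. Since $R(\bar Y,\bar W)=0$, the Ricci
identity shows that
$$
(\nabla_{\bar Y}\nabla dG)(X,\bar W)=
(\nabla_{\bar Y}\Omega)(X,\bar W)+\<X,\bar W\>d\hat v(\bar Y)
$$
is symmetric in $Y$ and $W$. By \eqref{hyp} we have
$(\nabla_{\bar Y}\Omega)(S_a,\bar W)\equiv
-\Omega(\nabla_{\bar Y}S_a,\bar W)$. Hence
\be\label{key}
\Omega(\nabla_{\bar Y}S_a,\bar W)-\Omega(\nabla_{\bar W}S_a,\bar Y)
\equiv\<S_a,\bar W\>d\hat v(\bar Y)-\<S_a,\bar Y\>d\hat v(\bar W).
\ee
Being tensorial in $Y$ and $W$, this also holds when they are series.

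Since $G$ and $\hat v$ are real, we have
$\overline{\Omega(X,\bar Y)}=\Omega(Y,\bar X)$, and thus
$\Omega(\cdot,\bar S_a)\equiv 0$. Therefore the left side of \eqref{key}
vanishes for $Y=S_1$ and $W=S_2$. As the Gram matrix of $S_1,S_2$ is
invertible, we obtain
\be\label{dvS}
d\hat v(\bar S_a)\equiv 0\equiv d\hat v(S_a),\quad a=1,2.
\ee
Now \eqref{key} for $a=1$ and $W=S_1$ gives
$d\hat v(\bar Y)\equiv\Omega(Z,\bar Y)$. Conjugating,
$d\hat v(Y)\equiv\Omega(Y,\bar Z)$. In particular
$d\hat v(Z)\equiv d\hat v(\bar Z)$. Since $d\hat v=\nu_i\,d\tau^i$ and
$\gamma$ is invertible, part $(i)$ follows.

By \eqref{dvS} and part $(i)$ we have
$$
\nabla d\hat v(S_a,\bar Y)\equiv-d\hat v(\nabla_{\bar Y}S_a)\equiv
-\Omega(\nabla_{\bar Y}S_a,\bar Z),
$$
whereas \eqref{key} for $W=Z$ gives
$$
\Omega(\nabla_{\bar Y}S_a,\bar Z)\equiv
\Omega(\nabla_{\bar Z}S_a,\bar Y)+\<S_a,\bar Z\>\Omega(Z,\bar Y)
-\<S_a,\bar Y\>e^i\nu_i.
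$$
This proves $(ii)$.

The equations \eqref{contact} hold modulo $s^N$ in the directions of
$M^{2n}$. Differentiating the second one and using the third gives the
first formula in $(iii)$. We apply it to $Z$ and $\bar Y$, and use $(i)$
and \eqref{nu}, to obtain
$$
\gamma_{ij}\,d\tau^j(\bar Y)=\<d\hat v(\bar Y),\nu_i\>\equiv
\<\nabla dG(Z,\bar Y),\nu_i\>\equiv C_{ijl}e^l\,d\tau^j(\bar Y).
$$
The series $C_{ijl}e^l-\gamma_{ij}$ are real, so the same relation holds
with any tangent vector in place of $\bar Y$. Since $\tau_0$ is a
submersion, $d\tau$ has a right inverse as a series. Hence
$C_{ijl}e^l\equiv\gamma_{ij}$.\qed

The following is the central step of the paper.

\begin{proposition}\label{extension}
In case {\em (B)}, each point of an open dense subset of $M^{2n}$ has a
neighborhood on which $g$ is a section of a light-like cylinder.
\end{proposition}

\proof Near a regular point with $k=0$ the field $v$ is constant, and
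$g+sv$ is such a cylinder. Thus it suffices to show that any small
neighborhood $U$ of a regular point $x_0$ with $k\geq 1$ contains a
nonempty open subset with the required property.
\vspace{1ex}

\noindent\emph{Step} 1: \emph{A formal solution.} With the constant
terms fixed as above, consider the system
\be\label{system}
\partial_sG=\nu(\tau),\quad\partial_s\tau=e,\quad\partial_sS_a=T_a,\;\;
a=1,2.
\ee
The coefficient of $s^j$ on the right sides involves only the
coefficients of the unknowns of order at most $j$. Hence there is a
unique solution in formal series.

We claim that it satisfies \eqref{hyp} for all $N$. Assume this for some
$N\geq 1$. If $Y$ does not depend on $s$, then \eqref{system} and part
$(ii)$ of Lemma \ref{identities} give
$$
\partial_s\big(\Omega(S_a,\bar Y)\big)=\nabla d\hat v(S_a,\bar Y)
-\<S_a,\bar Y\>e^i\nu_i+\Omega(T_a,\bar Y)\equiv 0.
$$
By \eqref{nu} and part $(iii)$ we have along $(\tau,G)$ that
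$$
\partial_s\Phi_0=\Phi_ie^i\equiv 0,\quad
\partial_s\Phi_i=\Phi_{ij}e^j\equiv 0,\quad
\partial_s\Phi_{ij}=-\gamma_{ij}+C_{ijl}e^l\equiv 0.
$$
The series being differentiated have no constant term, so they vanish
modulo $s^{N+1}$. This proves the claim. Consequently,
\be\label{formal}
\Phi(\tau,G)=0\quad\mbox{and}\quad C_{ijl}e^l=\gamma_{ij}
\ee
as formal series.
\vspace{1ex}

\noindent\emph{Step} 2: \emph{An ordinary differential equation.} Let
$e_0\in\R^k$ be the constant term of $e$ at $x_0$, and consider the
matrix $\Lambda_{il}(u,y)=e_0^jC_{ijl}(u,y)$. By \eqref{formal} it
equals $\gamma_{il}$ at $(\tau_0(x_0),g(x_0))$. After shrinking $U$, and
$B=\tau_0(U)$ accordingly, we may assume that $\delta=\det\Lambda$ does
not vanish along $(\tau_0,g)$. On the open subset $\{\delta\neq 0\}$ of
$B\times\Le^{2n+q}$ define $\varepsilon(u,y)\in\R^k$ and a vector field
$\Vf$ by
$$
\Lambda_{il}\,\varepsilon^l=\gamma_{ij}e_0^j,\qquad
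\Vf(u,y)=(\varepsilon(u,y),\nu(u)).
$$
By Cramer's rule, the components of $\delta\Vf$ are polynomials in $y$
with coefficients in $C^\infty(B)$. Contracting the second equation in
\eqref{formal} with $e_0^j$ gives $e=\varepsilon(\tau,G)$. Thus
\eqref{system} says that $(\tau,G)$ is a formal integral curve of $\Vf$.

For a nonempty open subset $B'\subset B$, let $\Jd(B')$ be the ideal of
those $\Psi\in C^\infty(B')[y]$ such that the series $\Psi(\tau,G)$
vanishes on $\tau_0^{-1}(B')$. This ideal contains the components of
$\Phi$. It is preserved by the derivation $\delta\Vf$, because
$$
(\delta\Vf\Psi)(\tau,G)=\delta(\tau,G)\,\partial_s\big(\Psi(\tau,G)\big).
$$
By Lemma \ref{noether} we can choose $B'$ such that $\Jd(B')$ has
finitely many generators $\Psi_1,\ldots,\Psi_c$. Then
\be\label{linear}
\Vf\Psi_a=\delta^{-1}\sum_b\mu_{ab}\Psi_b\quad\mbox{with}\;\;
\mu_{ab}\in C^\infty(B')[y].
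\ee

\noindent\emph{Step} 3: \emph{The cylinder.} Let $U'$ be a nonempty open
set with compact closure in $\tau_0^{-1}(B')$. For $x\in U'$ and $s$ in
a small interval $I$ around zero, let $(\tilde\tau(x,s),\tilde G(x,s))$
be the integral curve of $\Vf$ in $B'\times\Le^{2n+q}$ that starts at
$(\tau_0(x),g(x))$. The $\Psi_a$ vanish at the starting point and, by
\eqref{linear}, they satisfy a homogeneous linear system of ordinary
differential equations along the curve. Hence they vanish on it, and so
does $\Phi$.

Therefore \eqref{contact} holds for $(\tilde\tau,\tilde G)$ on
$U'\times I$. The vector $\partial_s\tilde G=\nu(\tilde\tau)$ is nonzero
and light-like, and it is orthogonal to $d\tilde G$ by the first
equation. By the second one, any vector fields $X,Y$ on $U'$ satisfy
$$
\partial_s\<\tilde G_*X,\tilde G_*Y\>
=d\tilde\tau^i(X)\<\nu_i,\tilde G_*Y\>
+d\tilde\tau^i(Y)\<\tilde G_*X,\nu_i\>=0.
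$$
Thus $\tilde G$ is a light-like cylinder over $U'$ with
$\tilde G(\cdot,0)=g$.\qed

\section{The proofs}

Given $f\colon M^{2n}\to\Hy^{2n+p}$, we apply the previous section to
the same map regarded as an immersion $g\colon M^{2n}\to\Le^{2n+p+1}$,
so that $q=p+1$ and $\kappa=-1$.
\vspace{2ex}

\noindent\emph{Proof of Theorem \ref{main}:} Case (A) of
Proposition \ref{dichotomy} is part $(i)$. In case (B), part $(ii)$
follows from Propositions \ref{extension} and \ref{cylinders}. The two
parts exclude each other, because a section of a light-like cylinder has
a nonzero normal vector with vanishing shape operator, which is
impossible by \eqref{diagonal} for a product.\qed

\noindent\emph{Proof of Corollary \ref{intrinsic}:} Apply
Theorem \ref{main} to each connected open subset that admits an
isometric immersion into $\Hy^{2n+p}$. For the converse, compose with
the inclusion of a horosphere.\qed

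\noindent\emph{Proof of Theorem \ref{conformal}:} Apply
Propositions \ref{dichotomy} and \ref{extension} to the light-cone
representative, for which $q=p+2\leq n$ and $\kappa=0$. The isometric
immersion into $\R^{2n+p}$ is given by part $(ii)$ of
Proposition \ref{cylinders}.\qed

The negative statements in Theorems \ref{curvature} and
\ref{composition} rely on the following submanifolds.

\begin{example}\label{helix}{\em
Let $M'\subset\R^\ell$ be a product of unit two-spheres, possibly none,
and a complex Euclidean space of positive dimension. For $z\in M'$,
$\sigma\in\Sp^2_1\subset\R^3$ and $\theta\in\R$ set
\begin{align*}
G_1(z,\theta)&=(\theta,\cos\theta,\sin\theta,z)\in\Le^{\ell+3},\\
G_2(\sigma,z,\theta)&=(\theta,\cos\theta\,\sigma,\sin\theta\,\sigma,z)
\in\Le^{\ell+7},
\end{align*}
where the first coordinate is time-like. These maps are light-like
cylinders over $M'$ and $\Sp^2_1\times M'$, respectively. Their sections
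$\theta=\sqrt{2+\|z\|^2}$ lie in the hyperboloid, and hence define
isometric immersions $f_1$ and $f_2$ of complete Kaehler manifolds into
hyperbolic space. We use them only in codimension $p\leq n-1$. By
Proposition \ref{cylinders} they are in case (B), with
$v=\theta^{-1}\partial G_i/\partial\theta$. Explicitly,
$$
v=\theta^{-1}(1,-\sin\theta,\cos\theta,0)\quad\mbox{and}\quad
v=\theta^{-1}(1,-\sin\theta\,\sigma,\cos\theta\,\sigma,0).
$$
On the open dense subset where $d\theta\neq 0$, the rank of $dv$ is one
for $f_1$ and three for $f_2$.
}\end{example}

\noindent\emph{Proof of Theorem \ref{curvature}:} We identify $TM$ with
$T^{1,0}$ as complex bundles. By \eqref{split} and the Gauss equation,
\be\label{bisectional}
\<R(X,\bar X)Y,\bar Y\>=\|\a_P(X,\bar Y)\|^2-\|\a_P(X,Y)\|^2
\ee
for $X,Y\in T^{1,0}$, where the norms are Hermitian. Call $X$
\emph{nonpositive} if \eqref{bisectional} is nonpositive for all $Y$.
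The holomorphic sectional curvature and the Ricci curvature of such a
vector are nonpositive.

The hypothesis is an open condition, so it holds at all points of a
connected neighborhood $W$ of $x_0$. Hence, along $W$, a complex
subspace of nonpositive vectors has complex dimension at most $n-m$.
Since $\a_P(S,\bar Y)=0$ for $S\in D$, all vectors of $D$ are
nonpositive. Thus
$$
n-p+1\leq n-\dim\Sal+1\leq\dim_\C D\leq n-m,
$$
which gives $m\leq p-1$.

Assume that $m=p-1$. Then $\dim\Sal=p$ and $\dim_\C D=n-p+1$ along $W$,
and therefore $v$ is smooth on $W$. If $v$ is not constant, then $W$
contains a regular point with $k\geq 1$. At that point we use
Lemma \ref{identities} with $N=1$. By part $(i)$ we have $Z\notin D$ and
$d\tau_0(D)=0$. If $X=S+cZ$ with $S\in D$ and $c\in\C$, then parts $(i)$
and $(iii)$ give
$$
\a_P(X,\bar Y)=c\,dv(\bar Y)\quad\mbox{and}\quad
\<\a_P(X,Y),\nu_i\>=c\,\gamma_{il}\,d\tau_0^l(Y)=\<c\,dv(Y),\nu_i\>.
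$$
Thus $c\,dv(Y)$ is the orthogonal projection of $\a_P(X,Y)$ onto the
span of the $\nu_i$. Therefore
$\|\a_P(X,\bar Y)\|=\|c\,dv(Y)\|\leq\|\a_P(X,Y)\|$. We conclude that
$D\oplus\C Z$ consists of nonpositive vectors, which is a contradiction.
Hence $v$ is constant on $W$, and $\<g,v\>=-1$ says that $f(W)$ lies in
a horosphere.

For the last assertion let $2\leq p\leq n-1$, and take $f_1$ in
Example \ref{helix} with $M'=(\Sp^2_1)^{p-2}\times\C^{n-p+2}$. Here
$\ell=2n+p-2$, so the codimension is $p$, and the hypothesis holds at
every point with $m=p-2$. If an open subset were mapped into a
horosphere $\<y,v_0\>=-1$, the uniqueness of $v$ would give $v=v_0$
there. This is not possible, since $dv\neq 0$ on a dense set.\qed

\noindent\emph{Proof of Theorem \ref{composition}:} Let $p\leq 3$. We
argue near a regular point $x_0$, where $k\leq p-1\leq 2$. If $k=0$,
then $f$ maps a neighborhood of $x_0$ into a horosphere, and we take $F$
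to be the identity.

Assume that $k=1$, so that $\nu$ is a curve. By part $(iii)$ of
Lemma \ref{identities} we have $\<g,\nu'''\>\neq 0$. Hence the equation
$\<y,\nu''(u)\>=0$ defines a smooth function $u=u(y)$ near $g(x_0)$ such
that $u\circ g=\tau_0$. The differential of the function
$\<y,\nu'(u(y))\>$ is $\<dy,\nu'\>$. Thus its zero set in $\Hy^{2n+p}$
is a hypersurface $\Sigma$ with normal $\nu'(u)$, which contains the
image of a neighborhood of $x_0$. Since the normal depends on a single
parameter, the shape operator has rank at most one, and $\Sigma$ has
constant curvature $-1$.

On $\Sigma$ the function $b=\<y,\nu(u)\>$ satisfies $db=\<dy,\nu\>$. As
$\nu$ is orthogonal to $\nu'$, we have $\nu=\grad b-b\,y$. Taking the
squared length, and then the tangent part of the derivative, gives
$\|\grad b\|^2=b^2$ and $\nabla_X\grad b=bX$. Therefore the level set
$b=-1$ is a piece of a horosphere of $\Sigma$. Since $b\circ g=-1$, it
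follows that $f$ is a composition near $x_0$, with $F$ given by the
inclusion of $\Sigma$.

Assume that $k=2$. Then $p=3$ and the $\nu_i$ span $P$. Part $(iii)$ of
Lemma \ref{identities} gives $\a_P(X,\cdot)=0$ for $X\in\ker d\tau_0$.
By \eqref{split} and the Gauss equation, $\ker d\tau_0$ is contained in
the nullity of the curvature tensor, which is $J$-invariant. The same
lemma gives $d\tau_0(\Ima Z)=0$ and $d\tau_0(\Rea Z)=e\neq 0$. Since
$\Rea Z=J\,\Ima Z$, the nullity has codimension at most one, and hence
$M^{2n}$ is flat near $x_0$. For a flat metric,
$r^{-2}(\<\,,\,\>+dr^2)$ is the hyperbolic metric of the half-space and
$r=1$ is a horosphere. Thus the extension in part $(ii)$ of
Theorem \ref{main} exhibits $f$ locally as a composition with $d=2n$,
along an open dense subset of the neighborhood of $x_0$.

Now let $4\leq p\leq n-1$, and take $f_2$ in Example \ref{helix} with
$M'=(\Sp^2_1)^{p-4}\times\C^{n-p+3}$. Here $\ell=2n+p-6$, so we obtain
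an isometric immersion of
$$
M^{2n}=(\Sp^2_1)^{p-3}\times\C^{n-p+3}
$$
into $\Hy^{2n+p}$. Suppose that $f_2=F\circ j\circ h$ on an open subset.
Let $\eta$ be the unit normal of the horosphere $j$ whose shape operator
is the identity. Then $v'=g+F_*\eta$ is a light-like normal field with
$\<v',g\>=-1$, and
$$
dv'(X)=\a^F(j_*h_*X,\eta)
$$
is normal to $F$. Hence $\<\a,v'\>=0$, and $v'=v$ by uniqueness. Since
$dv$ has rank three on a dense set, the codimension of $F$ is at least
three. Then the codimension of $h$ is at most $p-4$. By $(*)$, the
holomorphic sectional curvature is nonpositive on a complex subspace of
complex dimension at least $n-p+4$. Such a subspace contains a nonzero
vector tangent to $(\Sp^2_1)^{p-3}$, and this is a contradiction.\qed

\begin{remark}\label{dense}{\em
The local description in part $(ii)$ of Theorem \ref{main} may fail at
some points, even if $p=2$ and $M^{2n}$ is flat. The phenomenon is of
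the kind found by Henke \cite{He} for spheres.

Let $c(t)$, for $t$ near $1/2$, be a light-like curve in $\Le^3$
parametrized so that $\<c,c\>=-1-2t$, with $c''=0$ for $t\geq 1/2$ and
$c''\neq 0$ for $t<1/2$. Fix a unit vector $a\in\C^n$, $n\geq 3$, and
for $z$ near the origin set $t_\pm=\|z\mp a\|^2/2$ and
$g_\pm(z)=(c(t_\pm),z\mp a)$. These are isometric immersions into
$\Hy^{2n+2}$ with second fundamental forms
$c''dt_\pm^2+c'\<\,,\,\>$ in $\Le^{2n+3}$. Outside the open unit ball
$O_\pm$ centered at $\pm a$, the map $g_\pm$ agrees with a horosphere of
a totally geodesic hyperplane. After moving them by isometries, we may
assume that both agree there with the same horosphere $j$. Since $O_+$
and $O_-$ are disjoint, $g=g_++g_--j$ is a smooth isometric immersion
into $\Hy^{2n+2}$ that equals $g_\pm$ on $O_\pm$.

Suppose that $g$ is a section of a light-like cylinder near the origin.
By Proposition \ref{cylinders}, it extends to an isometric immersion $F$
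into $\Hy^{2n+2}$ of a geodesic ball $W$ centered at $(0,1)$ in the
half-space $\Hy^{2n+1}$. The shape operator of $F$ has rank at most one.
At $(z,1)$ with $z\in O_\pm$, the normal of $F$ is orthogonal to $g$ and
$v$, so its second fundamental form restricts on $r=1$ to a nonzero
multiple of $dt_\pm^2$. Hence the relative nullity leaf through that
point is a totally geodesic hypersurface that contains a piece of a
sphere $\|z\mp a\|=\rho$, $r=1$, with $\rho<1$. It is therefore an open
subset of the hemisphere $\|z\mp a\|^2+r^2=\rho^2+1$.

The index of relative nullity keeps its value at the endpoint of a
geodesic segment whose other points lie in a leaf; see Chapter $7$ in
\cite{DT}. Thus the leaf is the whole intersection of the hemisphere
with $W$. But for $\rho$ close to $1$ the two hemispheres meet
transversally at $(0,\rho)\in W$, which is impossible.
}\end{remark}

\end{document}
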